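\documentclass[11pt]{amsart}
\usepackage{amssymb,array}
\usepackage{hyperref}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fr}{Fr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Fpbar}{\overline{\mathbb F}_p}
\newcommand{\calO}{\mathcal O}
\newcommand{\calC}{\mathcal C}
\newcommand{\gra}{\mathfrak a}
\newcommand{\grb}{\mathfrak b}
\newcommand{\grc}{\mathfrak c}
\newcommand{\grd}{\mathfrak d}
\newcommand{\grf}{\mathfrak f}
\newcommand{\grq}{\mathfrak q}
\newcommand{\wh}{\widehat}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Superspecial abelian surfaces]{On counting superspecial abelian surfaces modulo the conductor}
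\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Xue, Yang and Yu for the number of superspecial abelian surfaces over a finite field of odd degree over $\F_p$. Every isogeny class, including that of the Weil number $\sqrt p$, is counted by orbits on a small finite set. The proof needs neither the theory of Bass orders nor class numbers of non-maximal quaternion orders. We also correct the totals for $p=3$ and $p=5$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a prime $p$ and a power $q=p^a$ with $a\ge1$. An abelian variety over $\F_q$ is called \emph{superspecial} if it becomes a product of supersingular elliptic curves over $\Fpbar$. We write $\Sp_d(\F_q)$ for the set of $\F_q$-isomorphism classes of such varieties of dimension $d$. Xue, Yang and Yu \cite{XYY} determined $|\Sp_2(\F_q)|$ for odd $a$, building on \cite{ECNF,NumInv,Yu}. The purpose of this paper is to give a simpler proof of their formula, including the parts that \cite{XYY} takes from those three papers.

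Over $\F_p$, the count has two parts. Let $H(\sqrt p)$ be the number of members of $\Sp_2(\F_p)$ whose Frobenius endomorphism $\pi$ satisfies $\pi^2=p$, and let $\Delta(p)$ be the number of the other members. Put $F=\Q(\sqrt p)$, with Dedekind zeta function $\zeta_F$, and $K_{m,j}=\Q(\sqrt m,\sqrt{-j})$. The maximal order and the class number of $K$ are denoted by $O_K$ and $h(K)$, and $h(\sqrt{-p})$ stands for $h(\Q(\sqrt{-p}))$. For square-free $m>1$ with $m\equiv1\pmod 4$, put
\[ \varpi_m=3\big/[O_{\Q(\sqrt m)}^\times:\Z[\sqrt m]^\times]. \]

\begin{thm}[{cf.\ \cite[Theorems 1.1--1.3]{XYY}}]\label{thm:main}
If $a$ is odd, then $|\Sp_2(\F_q)|=H(\sqrt p)+\Delta(p)$, and the two terms are as follows.
\begin{enumerate}
\item For $p=2,3,5$ we have $H(\sqrt p)=1,2,3$ and $\Delta(p)=15,21,10$, respectively.
\item Let $p>5$ and $p\equiv1\pmod4$. Put $r=1$ if $p\equiv1\pmod 8$, and $r=\varpi_p$ if $p\equiv5\pmod8$. Then
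\begin{align}
H(\sqrt p)&=\frac{1+15r}{2}\,\zeta_F(-1)h(F)+\frac{1+3r}{4}\,h(K_{p,1})+\frac43\,h(K_{p,3}),\label{eq:H1}\\
\Delta(p)&=h(\sqrt{-p})+(1+\varpi_p)h(K_{p,3})+h(K_{2p,1})+h(K_{3p,3}).\label{eq:D1}
\end{align}
\item Let $p>5$ and $p\equiv3\pmod4$. Put $e=2-\bigl(\frac2p\bigr)$. Then
\begin{align}
H(\sqrt p)&=\frac{\zeta_F(-1)h(F)}2+\frac{3+5e}{8}\,h(K_{p,1})+\frac{h(K_{p,2})}4+\frac{h(K_{p,3})}3,\label{eq:H3}\\
\Delta(p)&=(2+e)h(\sqrt{-p})+h(K_{p,3})+h(K_{2p,1})+(1+\varpi_{3p})h(K_{3p,3}).\label{eq:D3}
\end{align}
\end{enumerate}
\end{thm}

This is the statement of \cite{XYY}, except that $\Delta(3)=20$ and $\Delta(5)=9$ are printed there. The difference comes from a slip in the final addition. For both primes, formula (5.9) of \cite{XYY} gives two surfaces with characteristic polynomial $x^4+px^2+p^2$, as we do, but its sums (5.12) and (5.13) enter this term as $1$.

The passage from $\F_p$ to $\F_q$ uses the following categorical form of \cite[Theorem 1.3]{XYY}.

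\begin{thm}\label{thm:parity}
If $a\equiv a'\pmod 2$, then the categories of superspecial abelian varieties over $\F_{p^a}$ and over $\F_{p^{a'}}$ are equivalent, by a functor that preserves dimensions and isogenies. In particular, for every $d\geq1$ there is a natural bijection $\Sp_d(\F_{p^a})\simeq\Sp_d(\F_{p^{a'}})$ that respects isogeny classes.
\end{thm}

The earlier proof divides each isogeny class into genera and computes the class number of an endomorphism ring in each genus. For $\Delta(p)$ this involves the theory of Bass orders, lists of overorders, explicit units of biquadratic fields, and the classification of $\Z_2[\sqrt{-p}]$-lattices \cite{XYY,NumInv,Yu}. For $H(\sqrt p)$ it involves quaternion orders that do not contain $O_F$. Eichler's class number formula is extended to such orders in \cite{ECNF}, and the quadratic $\Z[\sqrt p]$-orders entering the extended formula are classified in \cite{NumInv}.

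We avoid genera. A lattice is recorded by the lattice $\Lambda$ that it generates over the maximal order of $\Q[\pi]$, together with its image in $\Lambda$ modulo the conductor. For $p>3$ the conductor is $1$ or $2$, so only linear algebra over $\F_2$ and $\F_4$ remains. The gain is largest for \eqref{eq:H1}. It turns out to be the classical class number formula for a \emph{maximal} order, with its three terms multiplied by $1+15r$, $1+3r$ and $4$. These are the numbers of fixed points of three $2\times2$ matrices on a set with $16$ or $46$ elements. Theorem~\ref{thm:parity} is proved by multiplying Frobenius by $-p$. This treats all $d$ at once and does not use the Deligne--Ogus--Shioda theorem.

Reduction modulo the conductor is an old device in integral representation theory. The closest use of it that we know is Marseglia's algorithm \cite{Mar}, which applies to isogeny classes over $\F_p$ without real Weil numbers; he traces the idea to Jacobinski. Xue and Yu \cite[Section 4]{XY} use a similar fibration, at the prime $p$, to pass from superspecial to non-superspecial surfaces. Lin and Xue \cite{LX} replace a trace formula by Burnside's lemma in their study of type numbers. The division into isogeny classes, the order $\Z[\pi,\pi^2/p]$, and the rule $\pi\mapsto-p\pi$ on Weil numbers all come from \cite{XYY}.

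No result of \cite{XYY,ECNF,NumInv,Yu} is assumed. Apart from textbook facts and a few tabulated invariants of small fields, we use the theorems of Honda and Tate, Oort's criterion for superspeciality, Weil descent, and Eichler's mass and embedding formulas for maximal orders. Each is stated where it is needed.

Section~\ref{sec:par} lists the isogeny classes, and Section~\ref{sec:lat} sets up the orbit count. Section~\ref{sec:sp} proves Theorem~\ref{thm:main} over $\F_p$, and Section~\ref{sec:parity} proves Theorem~\ref{thm:parity}. A classical computation with maximal orders is carried out in Section~\ref{sec:arith}.

\section{Parameterization of the isogeny classes}\label{sec:par}

Write $\Fr^n\colon Y\to Y^{(p^n)}$ for the relative Frobenius morphism. Multiplication by $p$ on a supersingular elliptic curve is purely inseparable, so
\begin{equation}\label{eq:ker}
\ker \Fr^2=Y[p]\qquad\text{for every superspecial } Y.
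\end{equation}

\begin{lem}\label{lem:crit}
An abelian variety $X$ over $\F_p$ with Frobenius endomorphism $\pi$ is superspecial if and only if $z:=\pi^2/p$ lies in $\End(X)$.
\end{lem}

\begin{proof}
Necessity follows from \eqref{eq:ker}. If $z\in\End(X)$, then $z$ has degree one, so $\pi M=p\pi^{-1}M$ for the Dieudonn\'e module $M$ of $X$. Thus the $a$-number $\dim_{\F_p}M/(\pi M+p\pi^{-1}M)$ equals $\dim X$. By Oort's criterion \cite[Theorem 2]{Oort}, this equality implies that $X$ is superspecial.
\end{proof}

The characteristic polynomial of an abelian surface over $\F_p$ has the form
\[ f=(x^2-\beta_1x+p)(x^2-\beta_2x+p)\in\Z[x],\qquad \beta_i\in[-2\sqrt p,2\sqrt p]. \]
The following list is known (cf.\ \cite{MN} and \cite[Sections 2--3]{XYY}).

\begin{lem}\label{lem:list}
For a superspecial surface over $\F_p$, one of the following holds:
\begin{enumerate}
\item[(a)] $f=f_c:=x^4+(2-c)px^2+p^2$ with $c\in\{0,1,2,3,4\}$, that is, $\beta_i=\pm\sqrt{cp}$;
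\item[(b)] $p\in\{2,3\}$ and $\{\beta_1,\beta_2\}=\pm\{0,p\}$;
\item[(c)] $p\in\{2,3\}$ and $\beta_1=\beta_2=\pm p$;
\item[(d)] up to a common sign, $\beta_i=1\pm\sqrt3$ with $p=2$, or $\beta_i=(5\pm\sqrt5)/2$ with $p=5$.
\end{enumerate}
\end{lem}

\begin{proof}
If some $\beta_i$ is $\pm2\sqrt p$, then $f=f_4$. Assume otherwise. By Lemma~\ref{lem:crit} the roots of $f$ are divisible by $\sqrt p$, so $f\equiv x^4\pmod p$. Hence $\beta_1+\beta_2=ps$ and $\beta_1\beta_2=pt$ with $s,t\in\Z$ and $|t|\le3$. The inequalities $(\beta_1-\beta_2)^2\ge0$ and $(4p-\beta_1^2)(4p-\beta_2^2)>0$ read
\[ 4t\le ps^2<(t+4)^2/4. \]
If $s=0$, we get (a) with $c=-t$. Otherwise $(ps^2,t)$ is $(2,0)$ or $(3,0)$, giving (b); or $(8,2)$ or $(12,3)$, giving (c); or $(2,-1)$ or $(5,1)$, giving (d).
\end{proof}

For $f$ in this list, let $K=\Q[\pi]$ be the quotient of $\Q[x]$ by the square-free part of $f$. We apply the Honda--Tate theorem \cite{TateHT}. Over $\F_p$, the invariants of the endomorphism algebra vanish at all finite places. Hence $f$ is the characteristic polynomial of exactly one isogeny class, and its endomorphism algebra $E$ is
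\begin{itemize}
\item $K$, if $f$ is square-free;
\item $\Mat_2(K)$, if $\beta_1=\beta_2$;
\item the quaternion algebra $D$ over $K=F$ ramified exactly at the two real places, if $f=f_4=(x^2-p)^2$.
\end{itemize}
Let $H_{sp}(f)$ be the number of superspecial surfaces in this class, up to isomorphism. Then $H(\sqrt p)=H_{sp}(f_4)$, and $\Delta(p)$ is the sum of the other $H_{sp}(f)$.

\section{Lattices modulo the conductor}\label{sec:lat}

\subsection{The orbit formula}
Fix $f$ as in Lemma~\ref{lem:list}, and put $O=O_K$ and $R=\Z[\pi,z]$. The element $z$ is a root of unity, since its conjugates have absolute value one and the conjugates $\beta_i^2/p-2$ of $z+z^{-1}$ are integral. Hence $p/\pi=\pi z^{-1}\in R\subseteq O$. Choose an ideal $\grf$ of finite index in $O$ with $\grf\subseteq R$, and put
\[ Q=O/\grf,\qquad S=R/\grf,\qquad U=\text{the image of $O^\times$ in $Q^\times$}. \]
For a $Q$-module $N$, let $\Omega(N)$ be the set of $S$-submodules $W\subseteq N$ with $QW=N$.

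Fix a surface in the isogeny class. Let $\wh V$ be the product of its covariant Dieudonn\'e module and its Tate modules at all $\ell\neq p$, tensored with $\Q$. Hats on rings denote $\otimes\,\wh\Z$. Tate's theorem says the following (\cite{Tate}, \cite[Chapters 1--3]{Wat}; see also \cite[Section 2]{XY}). The module $\wh V$ is free over $\wh K$ of rank $4/[K:\Q]$, and $\wh E=\End_{\wh K}(\wh V)$. Isomorphism classes in the isogeny class correspond to $E^\times$-orbits of $\wh\Z$-lattices $L\subset\wh V$ stable under $\pi$ and $p/\pi$, and the endomorphism ring attached to $L$ is $\{g\in E: gL\subseteq L\}$.

By Lemma~\ref{lem:crit}, $H_{sp}(f)$ is the number of orbits of $R$-stable lattices. The $O$-stable lattices are free over $\wh O$, so $\wh E^\times$ permutes them transitively. Their $E^\times$-orbits therefore correspond to the $h(E)$ right ideal classes of a maximal order of $E$. Let $\Lambda_1,\dots,\Lambda_{h(E)}$ be representatives. Their endomorphism rings $\calO_j$ are the left orders of the corresponding ideals.

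\begin{prop}\label{prop:orbit}
We have
\[ H_{sp}(f)=\sum_{j=1}^{h(E)}\bigl|\calO_j^\times\backslash\Omega(\Lambda_j/\grf\Lambda_j)\bigr|. \]
In particular, $H_{sp}(f)=h(E)$ if $R=O$.
\end{prop}

\begin{proof}
The map $L\mapsto OL$ from $R$-stable lattices to $O$-stable lattices is $E^\times$-equivariant, and $\Lambda_j$ has stabilizer $\calO_j^\times$. If $OL=\Lambda_j$, then $\grf\Lambda_j=\grf L\subseteq L$. So $L\mapsto L/\grf\Lambda_j$ identifies the fiber over $\Lambda_j$ with $\Omega(\Lambda_j/\grf\Lambda_j)$.
\end{proof}

\subsection{Rank one}

\begin{lem}\label{lem:one}
Suppose that $E=K$ and that $Q$ is free of rank two over $S$. Then
\[ H_{sp}(f)=h(K)\sum_{\grd}\,[Q^\times:U\cdot(S+\grd Q)^\times], \]
where $\grd$ runs over the ideals of $S$. If $U=Q^\times$, the sum is the number of ideals of $S$.
\end{lem}

\begin{proof}
Every $W\in\Omega(Q)$ contains a unit $u$. To see this we may assume that $S$ is local. Then $Q$ has at most two maximal ideals, $W$ lies in neither, and no group is a union of two proper subgroups.

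Now $u^{-1}W\supseteq S$ and $Q/S\simeq S$, so $u^{-1}W=S+\grd Q$ for a unique $\grd$. This ring equals $\{x\in Q:xW\subseteq W\}$, so it depends only on $W$. Thus $\Omega(Q)=\coprod_\grd Q^\times/(S+\grd Q)^\times$, and we apply Proposition~\ref{prop:orbit} with $\calO_j=O$.
\end{proof}

\subsection{Rank two}
Suppose that $R=\Z[\sqrt{\pm p}]$ with $\pm p\equiv1\pmod4$, and take $\grf=2O$. Then $S=\F_2$, and $Q$ is $\F_2\times\F_2$ or $\F_4$. In both cases $|Q^\times|=e:=2-\bigl(\frac2p\bigr)$. Write $\Omega=\Omega(Q^2)$. For $t=0,1$, let $g_t\in\SL_2(Q)$ be the companion matrix of $x^2+tx+1$.

\begin{lem}\label{lem:two}
\begin{enumerate}
\item The group $\GL_2(Q)$ has $3$ orbits on $\Omega$, and $\SL_2(Q)$ has $2+e$.
\item Let $r=[Q^\times:U]$. The matrices $1,g_0,g_1$ have respectively $1+15r$, $1+3r$ and $4$ fixed points on $\Omega/U$.
\end{enumerate}
\end{lem}

\begin{proof}
The members of $\Omega$ have dimension $4$, $3$ or $2$ over $\F_2$. The only one of dimension $4$ is $Q^2$.

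The trace $Q\to\F_2$ is nondegenerate and has kernel $\F_2$. So each hyperplane of $Q^2$ is $\lambda^{-1}(\F_2)$ for a unique nonzero $Q$-linear form $\lambda\colon Q^2\to Q$. It belongs to $\Omega$ exactly when it is not a $Q$-submodule, that is, when $\lambda$ is surjective. There are $9$ such forms if $e=1$ and $15$ if $e=3$, and $\SL_2(Q)$ permutes them transitively.

The planes in $\Omega$ are the $\F_2$-spans of the $Q$-bases of $Q^2$. They form the set $\GL_2(Q)/\GL_2(\F_2)$, which has $6$ elements if $e=1$ and $30$ if $e=3$. The determinant identifies its $\SL_2(Q)$-orbits with $Q^\times$. This proves (1), and shows that $|\Omega|=1+15e$.

Let $g=g_t$, and identify $Q^2$ with $Q[g]$. The forms fixed by $g$ are those that factor through $Q[g]/(g-1)=Q/tQ$. So $g_0$ fixes $e$ hyperplanes in $\Omega$, and $g_1$ fixes none. If $g$ fixes a plane in $\Omega$, then it is not scalar on that plane, so the plane is a cyclic $\F_2[g]$-module. Thus the fixed planes are the $\F_2[g]v$ with $v\in Q[g]^\times$, and their number is $[Q[g]^\times:\F_2[g]^\times]$. As $Q[g_0]\simeq Q[y]/(y^2)$ and $Q[g_1]\simeq\F_4\times\F_4$, this number is $4e/2=2e$ for $g_0$ and $9/3=3$ for $g_1$. Hence $g_0$ and $g_1$ have $1+3e$ and $4$ fixed points on $\Omega$. This proves (2) when $U=1$.

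It remains to treat $U=\F_4^\times$. For $g\in\{1,g_0,g_1\}$, the number of fixed points on $\Omega/U$ is the average over $u\in U$ of the number of fixed points of $ug$ on $\Omega$. Let $u\ne1$. Then $ug$ fixes no plane in $\Omega$, because $\det(ug)\ne1$. It has the eigenvalue $1$ only if $g=g_1$, and then it fixes three nonzero forms. The averages are therefore $(46+1+1)/3=16$, $(10+1+1)/3=4$ and $(4+4+4)/3=4$, as required.
\end{proof}

\section{Superspecial abelian surfaces over \texorpdfstring{$\F_p$}{Fp}}\label{sec:sp}

In this section $\zeta_n$ denotes a primitive $n$-th root of unity, and $i=\zeta_4$.

\subsection{The four nonreal families}\label{sec:families}
For $f=f_c$ we have $z^2+(2-c)z+1=0$.

\medskip\noindent\textbf{Case $c=0$.}
Here $R=\Z[\sqrt{-p}]$ and $E=\Mat_2(K)$. Identify $\wh V$ with $\wh K^2$ as an $E$-module. By Steinitz's theorem we may take for the $\Lambda_j$ the completions of $O\oplus\gra$, where the integral ideals $\gra$ are prime to $2$ and represent the ideal classes of $K$. We have $R=O$ unless $p\equiv3\pmod4$. In that case the image of $\calO_j^\times$ in $\GL_2(O/2O)$ contains the elementary matrices, and its group of determinants is $U$. So the image is $\SL_2(Q)$ for $p>3$ and $\GL_2(Q)$ for $p=3$. Lemma~\ref{lem:two}(1) gives
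\begin{equation}\label{eq:f0}
H_{sp}(f_0)=\begin{cases}
h(\sqrt{-p})&\text{if } p\not\equiv3\pmod4,\\
(2+e)h(\sqrt{-p})&\text{if } p\equiv3\pmod4 \text{ and } p>3,\\
3&\text{if } p=3.
\end{cases}
\end{equation}

\medskip\noindent\textbf{Case $c=2$, $p\ne2$.}
Here $K=K_{2p,1}$ and $R=\Z[i][x]/(x^2-pi)$. The polynomial $x^2-pi$ has discriminant $4pi$ and is Eisenstein at the primes of $\Z[i]$ above $p$. Its translate $x^2+2x+(1-pi)$ is Eisenstein at $1+i$, since $1+p^2\equiv2\pmod4$. So $R=O$, and
\begin{equation}\label{eq:f2}
H_{sp}(f_2)=h(K_{2p,1}).
\end{equation}

\medskip\noindent\textbf{Case $c\in\{1,3\}$, $p\ne3$.}
Here $K=K_{cp,3}$, $\Z[z]=\Z[\zeta_3]$ and $(\pi z)^2=\pm p$, with the sign $+$ for $c=1$ and $-$ for $c=3$. Thus $R=\Z[\zeta_3]\otimes\Z[\sqrt{\pm p}]$. On the other hand $O=\Z[\zeta_3]\otimes O_{\Q(\sqrt{\pm p})}$, because the two discriminants are coprime. So $R=O$ unless $cp\equiv1\pmod4$.

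Suppose that $cp\equiv1\pmod4$, and take $\grf=2O$. Then $S=\F_4$ and $Q\simeq\F_4\times\F_4$, and Lemma~\ref{lem:one} gives $H_{sp}(f_c)=h(K)(1+[Q^\times:US^\times])$. For $u\in O^\times$, write $u^2=(u/\bar u)(u\bar u)$. The first factor is a root of unity, so it lies in $\Z[\zeta_3]\subseteq R$ (note that $K\neq\Q(\zeta_{12})$). The second factor is real. Since $Q^\times/S^\times$ has order $3$, the groups $O^\times$ and $O_{\Q(\sqrt{cp})}^\times$ have the same image in it. As $R\cap\Q(\sqrt{cp})=\Z[\sqrt{cp}]$, this image has order $3/\varpi_{cp}$. Therefore
\begin{equation}\label{eq:f13}
H_{sp}(f_c)=\begin{cases}
(1+\varpi_{cp})h(K_{cp,3})&\text{if } cp\equiv1\pmod4,\\
h(K_{cp,3})&\text{otherwise.}
\end{cases}
\end{equation}

\subsection{The remaining nonreal classes}\label{sec:small}
These occur only for $p\le5$. Replacing $\pi$ by $-\pi$ changes neither $R$ nor $E$, so we may ignore the common signs in Lemma~\ref{lem:list}. All fields in this subsection have class number one.

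In case (c), $z$ has order $2p$. In case (d), $z+z^{-1}$ is a conjugate of $\sqrt3$ or of $(\sqrt5-1)/2$, so $z$ has order $12$ or $5$. In both cases $R=\Z[z]=O$, and $H_{sp}(f)=1$.

Let $p=3$ and $f=f_1$. Then $O=\Z[\zeta_3,i]$ and $R=\Z[\zeta_3,\sqrt3]=\Z[\zeta_3]+\sqrt{-3}\,O$. With $\grf=\sqrt{-3}\,O$ we have $S=\F_3$ and $Q=\F_9$. The unit $1-i\zeta_3$ maps to the generator $1-i$ of $Q^\times$. So $H_{sp}(f)=2$ by Lemma~\ref{lem:one}.

There remain $f=f_p$ and case (b), both for $p\in\{2,3\}$. Put $\xi=\zeta_{2p}$, $A=\Z[\xi]$ and $\alpha=1+\xi$. Then $\alpha$ is a root of $x^2-px+p$, and $\alpha^2=p\xi$.
\begin{itemize}
\item For $f=f_p$ we have $O=A\times A$, $\pi=(\alpha,-\alpha)$ and $z=(\xi,\xi)$. So $R=A+2\alpha O$, with $A$ embedded diagonally.
\item In case (b) we have $O=O_{\Q(\sqrt{-p})}\times A$, $\pi=(\sqrt{-p},\alpha)$ and $1+z=(0,\alpha)$. So $R=\Z+\bigl(\sqrt{-p}\,\Z[\sqrt{-p}]\times\alpha A\bigr)$.
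\end{itemize}
This gives the following data.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{|c|c|c|c|c|}\hline
f&\grf&Q&S&\text{number of ideals of }S\\ \hline
f_p,\ p=2,3&2\alpha O&(A/2\alpha)^2&A/2\alpha&4\\
\text{(b)},\ p=2&\pi O&\F_2\times\F_2&\F_2&2\\
\text{(b)},\ p=3&2\alpha A\times\alpha A&\F_4\times\F_3\times\F_3&\Z/6\Z&4\\ \hline
\end{array}
\]
The $2p$ units of $A$ are distinct modulo $2\alpha$, so they fill the group $(A/2\alpha)^\times$ of order $2p$. Hence $U=Q^\times$ in each row. By Lemma~\ref{lem:one}, the last column is $H_{sp}(f)$.

\subsection{The real class}\label{sec:real}
Let $f=f_4$, so that $R=\Z[\sqrt p]$ and $E=D$. The groups $\Gamma_j=\calO_j^\times/O_F^\times$ are finite. Give each element of $\Gamma_j$ the weight $1/|\Gamma_j|$, and let $\mu_n$ be the total weight of the elements of order $n$ in all the $\Gamma_j$. The following known facts concern maximal orders only (cf.\ \cite{Vig75} and \cite[Theorem 1.3]{ECNF}). They are proved in Section~\ref{sec:arith}.

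\begin{prop}\label{prop:max}
\begin{enumerate}
\item For $p=2,3,5$ we have $h(D)=1,2,1$, respectively. For $p=5$ we have $\Gamma_1\simeq A_5$.
\item If $p>5$ and $p\equiv1\pmod4$, then every nontrivial element of $\Gamma_j$ is represented by a root of $x^2+1$ or of $x^2+x+1$, and
\[ \mu_1=\tfrac12\zeta_F(-1)h(F),\qquad \mu_2=\tfrac14h(K_{p,1}),\qquad\mu_3=\tfrac13h(K_{p,3}). \]
\item If $p>5$ and $p\equiv3\pmod4$, then $h(D)$ is the right side of \eqref{eq:H3}.
\end{enumerate}
\end{prop}

If $p\not\equiv1\pmod4$, then $R=O_F$ and $H(\sqrt p)=h(D)$.

Suppose that $p\equiv1\pmod4$. After a choice of bases of the $\Lambda_j/2\Lambda_j$, Proposition~\ref{prop:orbit} reads
\[ H(\sqrt p)=\sum_j\bigl|\Gamma_j\backslash(\Omega/U)\bigr|. \]
The kernel of $O_F^\times\to Q^\times$ is $\Z[\sqrt p]^\times$, so $[Q^\times:U]$ is the number $r$ of Theorem~\ref{thm:main}. Let $g\in\calO_j$ be a root of $x^2+tx+1$ with $t\in\{0,1\}$. The discriminant of this polynomial is prime to that of $F$, so $O_F[g]$ is the maximal order of $F(g)$. Hence $\Lambda_j$ is free of rank one over $\wh O_F[g]$, and $g$ acts on $\Lambda_j/2\Lambda_j$ by a conjugate of $g_t$. For $p>5$, Burnside's lemma and Lemma~\ref{lem:two}(2) now give
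\begin{equation}\label{eq:burnside}
H(\sqrt p)=(1+15r)\mu_1+(1+3r)\mu_2+4\mu_3 .
\end{equation}

Let $p=5$. The unit $(1+\sqrt5)/2$ shows that $U=\F_4^\times$ and $\varpi_5=1$. If $g$ represents an element of order $3$ in $\Gamma_1\simeq A_5$, then the square of its reduced trace equals its reduced norm. So the trace is a unit, and $g$ is not scalar modulo $2$. The homomorphism $\Gamma_1\to\PGL_2(\F_4)$ is thus nontrivial. As $A_5$ is simple and both groups have order $60$, it is an isomorphism. Hence $\calO_1^\times$ maps onto $\GL_2(\F_4)$, and $H(\sqrt5)=3$ by Lemma~\ref{lem:two}(1).

\subsection{Proof of the main theorem}
By Theorem~\ref{thm:parity} we may assume that $q=p$. Section~\ref{sec:real} gives all the stated values of $H(\sqrt p)$; in particular, \eqref{eq:burnside} is \eqref{eq:H1}. For $p>5$, Lemma~\ref{lem:list} gives $\Delta(p)=\sum_{c=0}^3H_{sp}(f_c)$. Adding \eqref{eq:f0}, \eqref{eq:f2} and \eqref{eq:f13} yields \eqref{eq:D1} and \eqref{eq:D3}.

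For $p\le5$ we insert known class numbers (see \cite{BP,BWW} for the biquadratic fields). They are $1$ for $\Q(\sqrt{-2})$, $K_{2,3}$, $K_{5,3}$, $K_{6,3}$, and $2$ for $\Q(\sqrt{-5})$, $K_{6,1}$, $K_{10,1}$, $K_{15,3}$. Together with Section~\ref{sec:small}, and counting both signs in (b)--(d), we obtain the following values of $H_{sp}(f)$.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{|c|cccc|ccc|c|}\hline
p&f_0&f_1&f_2&f_3&\text{(b)}&\text{(c)}&\text{(d)}&\Delta(p)\\ \hline
2&1&1&4&1&2+2&1+1&1+1&15\\
3&3&2&2&4&4+4&1+1&&21\\
5&2&2&2&2&&&1+1&10\\ \hline
\end{array}
\]
This proves Theorem~\ref{thm:main}. \qed

\section{The parity property}\label{sec:parity}

Let $\calC_a$ be the category of pairs $(Y,\pi)$, where $Y$ is a superspecial abelian variety over $\Fpbar$ and $\pi\in\End(Y)$ satisfies
\[ \ker\pi=\ker\Fr^a,\qquad \pi^{2n}=q^n\ \text{ for some } n\ge1. \]
Its morphisms are the homomorphisms that commute with the given endomorphisms.

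\begin{lem}\label{lem:descent}
Sending $X$ to $X\otimes\Fpbar$, equipped with the Frobenius endomorphism of $X$, is an equivalence from the category of superspecial abelian varieties over $\F_q$ to $\calC_a$.
\end{lem}

\begin{proof}
A supersingular elliptic curve over $\Fpbar$ has a model over some $\F_{p^{2m}}$. By \eqref{eq:ker}, its Frobenius is $p^m$ times an automorphism, and that automorphism has finite order. So for all sufficiently divisible $n$, a given superspecial $Y$ has a model over $\F_{q^{2n}}$ with Frobenius $q^n$. Any two models of $Y$ become isomorphic over a finite field, so the functor takes values in $\calC_a$. It is fully faithful, because a homomorphism is defined over $\F_q$ exactly when it commutes with the Frobenius endomorphisms.

Given $(Y,\pi)$, write $\pi=\phi\circ\Fr^a$ with an isomorphism $\phi\colon Y^{(q)}\to Y$. Take a model as above, with $n$ so divisible that $\pi^{2n}=q^n$ and $\phi$ is defined over $\F_{q^{2n}}$. On this model,
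\[ \Fr^{2na}=q^n=\pi^{2n}=\phi\circ\phi^{(q)}\circ\dots\circ\phi^{(q^{2n-1})}\circ\Fr^{2na}. \]
Hence $\phi\circ\phi^{(q)}\circ\dots\circ\phi^{(q^{2n-1})}=1$, so $\phi$ is a descent datum for the cyclic extension $\F_{q^{2n}}/\F_q$. Galois descent data on projective varieties are effective (\cite{Weil}; cf.\ \cite[Chapter VI, \S1]{Serre} for this formulation over finite fields). We obtain an abelian variety over $\F_q$ whose Frobenius is $\phi\circ\Fr^a=\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
By \eqref{eq:ker} applied to $Y^{(q)}$, we have $\ker\Fr^{a+2}=\ker(p\Fr^a)$ on $Y$. So $(Y,\pi)\mapsto(Y,-p\pi)$ is a functor $\calC_a\to\calC_{a+2}$. If $(Y,\pi')$ is in $\calC_{a+2}$, then $\pi'$ kills $Y[p]$, so $\pi'=-p\pi$ for a unique $\pi\in\End(Y)$. From $\ker(p\pi)=\ker(p\Fr^a)$ we get $\ker\pi=\ker\Fr^a$, and thus $(Y,\pi)$ is in $\calC_a$. The functor is therefore an isomorphism of categories that changes neither the underlying varieties nor the homomorphisms. Apply Lemma~\ref{lem:descent} and iterate.
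\end{proof}

\section{Arithmetic results}\label{sec:arith}

We prove Proposition~\ref{prop:max} by Eichler's classical method.

\subsection{Eichler's formulas}
We use two theorems on the maximal orders of $D$; recall that $D$ is split at all finite places. The mass formula \cite[V.2.3]{Vig} states that
\begin{equation}\label{eq:mass}
\mu_1=\sum_j1/|\Gamma_j|=\tfrac12\zeta_F(-1)h(F).
\end{equation}
Next let $B$ be an $O_F$-order in a totally imaginary quadratic extension $L/F$, and put $w(B)=[B^\times:O_F^\times]$. An $F$-embedding $L\to D$ is \emph{optimal} for $(B,\calO_j)$ if the preimage of $\calO_j$ is $B$. The embedding formula \cite[II.3.2 and III.5.11]{Vig} states that the numbers of $\calO_j^\times$-conjugacy classes of optimal embeddings add up, over all $j$, to the class number $h(B)$. Each such class has $|\Gamma_j|/w(B)$ members.

Let $P=x^2-tx+n\in O_F[x]$ have totally negative discriminant. Put $L=F[x]/(P)$, and write $O_F[x]/(P)=O_F+\grc O_L$ with $\grc$ an ideal of $O_F$. A root of $P$ in $\calO_j$ is the same as an optimal embedding of one of the orders $B_\grb=O_F+\grb O_L$ with $\grb\mid\grc$. By the class number formula for orders \cite[Theorem I.12.12]{Neu},
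\[ \frac{h(B_\grb)}{w(B_\grb)}=\frac{h(L)}{w(O_L)}\,\nu_\grb,\qquad\text{where }\nu_\grb=[(O_L/\grb O_L)^\times:(O_F/\grb)^\times]. \]
Therefore
\begin{equation}\label{eq:roots}
\sum_j\frac{|\{g\in\calO_j:P(g)=0\}|}{|\Gamma_j|}=\frac{h(L)}{w(O_L)}\sum_{\grb\mid\grc}\nu_\grb .
\end{equation}

If $g\in O_L^\times$ is a root of $P$, then $g/\bar g$ is a root of unity. Its order is the order of $g$ modulo $O_F^\times$, and
\begin{equation}\label{eq:tn}
t^2/n=2+g/\bar g+\bar g/g .
\end{equation}

\subsection{The primes \texorpdfstring{$p\le5$}{p at most 5}}
Since $L$ is quartic, the elements of $\Gamma_j$ have order at most $12$, and order $5$ occurs only if $p=5$. A real place of $F$ embeds $\Gamma_j$ in $\SO(3)$. By the list of finite rotation groups, either $|\Gamma_j|\le24$, or $p=5$ and $\Gamma_j\simeq A_5$.

For $p=2,3,5$ we have $h(F)=1$ and $\zeta_F(-1)=\frac1{12},\frac16,\frac1{30}$, so the mass \eqref{eq:mass} is $\frac1{24},\frac1{12},\frac1{60}$. This proves part (1) for $p=2$ and $p=5$, and gives $h(D)\le2$ for $p=3$. Equality holds there, because the reduced norm maps the ideal classes onto the narrow class group of $\Q(\sqrt3)$, which has order $2$.

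\subsection{The primes \texorpdfstring{$p>5$}{p greater than 5}}
A totally positive unit $\eta$ of $F$ satisfies $(1+\eta)^2=\eta(2+\Tr\eta)$. So $\eta\in mF^{\times2}$ for a square-free integer $m>0$, and every prime factor of $m$ ramifies in $F$. If $p\equiv1\pmod4$, it follows that $\eta$ is a square. If $p\equiv3\pmod4$, then $\eta$ or $2\eta$ is a square. In the latter case the fundamental unit $\epsilon>1$ is totally positive, since $-1$ is not a square modulo $p$. Hence $2\epsilon=\theta^2$, where $\grq=\theta O_F$ is the prime above $2$.

Thus each nontrivial element of $\Gamma_j$ has exactly two representatives $\pm g$ of reduced norm $n=1$ or $n=\epsilon$, the value $\epsilon$ being allowed only when $p\equiv3\pmod4$. The field $F$ is none of $\Q(\sqrt2)$, $\Q(\sqrt3)$, $\Q(\sqrt5)$, so the number \eqref{eq:tn} is rational, and $t^2/n\in\{0,1,2,3\}$. Since $2$, $3$ and $6$ are not squares in $F$, the possible pairs $(t,n)$ are those in the table below.
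\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|c|c|c|}\hline
p\bmod4&(t,n)&L&w(O_L)&N\grd_{L/F}&\grc&\text{total weight}\\ \hline
1,3&(\pm1,1)&K_{p,3}&3&9&O_F&\frac13h(L)\\
1&(0,1)&K_{p,1}&2&16&O_F&\frac14h(L)\\
3&(0,\epsilon)&K_{p,2}&2&16&O_F&\frac14h(L)\\
3&(\pm\theta,\epsilon)&K_{p,1}&4&1&\grq&\frac14(1+e)h(L)\\
3&(0,1)&K_{p,1}&4&1&\grq^2&\frac18(1+3e)h(L)\\ \hline
\end{array}
\]

We justify the last four columns. The same normalization applies to $O_L^\times/O_F^\times$, and each $P$ has two roots in $L$. So $w(O_L)-1$ is the number of pairs $(t,n)$ with field $L$. The discriminant of $L$ is the product of those of its three quadratic subfields, which gives the norm of the relative discriminant $\grd_{L/F}$. The ideal $\grc$ is then found by taking norms in $(t^2-4n)=\grc^2\grd_{L/F}$.

In the last two rows, $L=F(\sqrt{-p})$ and $O_L/\grq O_L\simeq O_{\Q(\sqrt{-p})}/(2)$. Hence $\nu_\grq=e$ and $\nu_{\grq^2}=2e$. The total weight of the elements of the $\Gamma_j$ that belong to a row is half the sum of \eqref{eq:roots} over the pairs in that row. This gives the last column.

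For $p\equiv1\pmod4$, the first two rows and \eqref{eq:mass} prove part (2). For $p\equiv3\pmod4$, note that each $\Gamma_j$ has total weight one. So $h(D)$ is the sum of $\mu_1$ and the four relevant entries of the last column, which is the right side of \eqref{eq:H3}. This proves part (3), and with it Proposition~\ref{prop:max}. \qed

\end{document}
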